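\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[From the three-lines theorem to the Carlen-Frank-Lieb conjecture]{From the three-lines theorem to the Carlen-Frank-Lieb conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A15, 81P45; Secondary 47A56, 94A17}
\keywords{Joint convexity/concavity, trace functions, three-lines theorem, H\"older's inequality}

\begin{abstract}
We give a short proof of Zhang's theorem on the joint convexity and concavity of
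\[
\Psi_{p,q,s}(A,B)=\Tr(B^{\frac q2}K^*A^pKB^{\frac q2})^s
\]
in the whole range of parameters, including the range conjectured by Carlen, Frank and Lieb. The only results quoted in the proof are H\"older's inequality and Hadamard's three-lines theorem. An explicit entire function satisfies two reflection identities. These give one norm estimate, from which each of the three cases follows by a single application of H\"older's inequality. No variational formula and no operator convexity is needed, and the theorems of Lieb, Ando and Epstein are obtained as special cases.
\end{abstract}

\maketitle

\section{Introduction}

For positive definite matrices $A,B$ and an invertible matrix $K$ of the same size, consider
\begin{equation}\label{eq:Psi}
\Psi_{p,q,s}(A,B)=\Tr(B^{\frac q2}K^*A^pKB^{\frac q2})^s=\Tr|A^{\frac p2}KB^{\frac q2}|^{2s},\qquad p,q,s\in\mathbb R.
\end{equation}
The question of when this function is jointly convex or concave begins, at $s=1$, with Lieb's solution of the Wigner-Yanase-Dyson conjecture \cite{Lieb73} and with Ando's convexity theorem \cite{Ando79}. Other exponents were treated in \cite{Epstein73,CL08,FL13,Hiai13,Hiai16,CFL16}. The last open range was the subject of a conjecture of Audenaert and Datta \cite{AD15} and of a stronger one of Carlen, Frank and Lieb \cite[Conjecture 4]{CFL18}. Zhang settled both, and the complete answer is the following. We use the conventions $1/0=\infty$ and $1/\infty=0$.

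\begin{thm}[{\cite[Theorem 1.1]{Zhang20}}]\label{thm:main}
Let $K$ be invertible, $p\ge q$ and $s>0$. The function $\Psi_{p,q,s}$ is
\begin{enumerate}
\item jointly concave for $0\le q\le p\le 1$ and $s\le\frac1{p+q}$;
\item jointly convex for $-1\le q\le p\le 0$;
\item jointly convex for $-1\le q\le 0$, $1\le p\le 2$, $(p,q)\ne(1,-1)$ and $s\ge\frac1{p+q}$.
\end{enumerate}
\end{thm}

The restrictions $p\ge q$ and $s>0$ only remove the symmetries $(p,q)\mapsto(q,p)$ and $(p,q,s)\mapsto(-p,-q,-s)$. The ranges cannot be enlarged, by results of Hiai \cite[Propositions 5.1(2) and 5.4(2)]{Hiai13}.

The purpose of this paper is to prove Theorem \ref{thm:main} directly from two textbook facts. The idea is as follows. Regard a convex combination $A_0$ as the mean of a random matrix $A$. For a suitable density matrix $\rho$, form the entire function
\[
F(z)=A^{\frac z2}A_0^{-\frac z2}\rho^{\frac z2}.
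\]
It satisfies two identities, one for the reflection in the line $\Re z=0$ and one for the reflection in the line $\Re z=1$. We use each of them twice. On the two lines, they supply the boundary values for the three-lines theorem, which then bounds $F$ on $[0,1]$. This gives case (1). On the real axis, they relate $[0,1]$ to its two mirror images $[-1,0]$ and $[1,2]$. This gives cases (2) and (3).

Section \ref{sec:background} discusses earlier proofs, says which ideas come from them, and states the two facts we quote. Section \ref{sec:proofs} contains the whole proof.

All matrices are complex and square. We write $I$ for the identity and $|X|=(X^*X)^{1/2}$. A density matrix is a positive semi-definite matrix of trace one. For $P$ positive definite and $z\in\mathbb C$ we put $P^z=e^{z\log P}$. For $0<r<\infty$ we put $\|X\|_r=(\Tr|X|^r)^{1/r}$, and $\|X\|_\infty$ is the operator norm.

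\section{Background}\label{sec:background}

Much of the interest in $\Psi_{p,q,s}$ comes from the $\alpha$-$z$ R\'enyi relative entropies \cite{AD15}, which are the functions $\frac1{\alpha-1}\log\Psi_{\alpha/z,(1-\alpha)/z,z}$ with $K=I$. By a standard argument \cite[Proposition 7]{CFL18}, cases (1) and (3) of Theorem \ref{thm:main} yield their Data Processing Inequality for $0<\alpha<1$, $z\ge\max\{\alpha,1-\alpha\}$ and for $\alpha>1$, $\max\{\frac\alpha2,\alpha-1\}\le z\le\alpha$, respectively.

The proof in \cite{Zhang20} develops the variational method of Carlen and Lieb \cite{CL08}. It derives a minimum formula and a maximum formula from the inequalities of H\"older and Young, and applies them nine times in three successive reductions. The first reduction leads to one-variable functions, the second to theorems of Epstein, Hiai and Carlen-Lieb, and the third to the theorems of Lieb and Ando, which are quoted. Variational formulas also underlie the extensions of the Data Processing Inequality to von Neumann algebras by Kato \cite{Kato23} and by Hiai and Jen\v cov\'a \cite{HJ24}.

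Two other lines of work are close to ours. The first is complex interpolation, which is already present in \cite{Lieb73} and was applied to related problems in \cite{Beigi13,SBT17,CZ22}. In particular, Huang \cite{Huang19a,Huang19b} used Stein-Hirschman interpolation to prove generalizations of Epstein's theorem and of the concave case (1). Our Lemma \ref{lem:key} is Epstein's theorem in a normalized form, and its proof is an elementary version of this kind of argument. We claim no novelty for it.

The second is Zhang's later paper \cite{Zhang21}. There the joint convexity of the three-variable function $\Tr|B^{-a}K_1AK_2C^{-b}|^r$, in its optimal range, is deduced from Epstein's theorem, Minkowski's inequality and a three-factor variational formula. Identifying two of the variables, as is done in \cite[Section 2]{Zhang21} to prove optimality, gives case (3) for $p<2$ and $q<0$. So the splitting $A^{p/2}=A^{-(2-p)/2}A$, which lies behind our treatment of (3), is implicit in that paper. The use of H\"older's inequality with factors taken from a polar decomposition is likewise the mechanism behind the variational formulas of \cite{Zhang20,Zhang21}.

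The contribution of the present paper is to obtain all three cases, endpoints included, from the single factorization \eqref{eq:factor} and the identities \eqref{eq:reflect}. This removes the variational formulas, the chain of reductions, and every appeal to an earlier convexity or concavity theorem. What we quote is the following.

\begin{prop}[H\"older's inequality {\cite[Theorem IV.2.5 and Exercise IV.2.7]{Bhatia97}}]\label{prop:holder}
If $r_0,r_1,r_2\in(0,\infty]$ and $\frac1{r_0}=\frac1{r_1}+\frac1{r_2}$, then $\|XY\|_{r_0}\le\|X\|_{r_1}\|Y\|_{r_2}$ for all matrices $X,Y$.
\end{prop}

\begin{prop}[Three-lines theorem {\cite[Theorem 12.8]{Rudin87}}]\label{prop:three}
Let $g$ be an entire function, bounded on the strip $0\le\Re z\le1$. If $|g|\le M_0$ on $\Re z=0$ and $|g|\le M_1$ on $\Re z=1$, where $M_0,M_1>0$, then $|g(\theta)|\le M_0^{1-\theta}M_1^\theta$ for $0\le\theta\le1$.
\end{prop}

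\section{The proofs}\label{sec:proofs}

Fix $0<\lambda<1$. A \emph{random matrix} is a pair $X=(X_1,X_2)$, with mean $\E X=\lambda X_1+(1-\lambda)X_2$. Products, adjoints, powers and traces are taken componentwise, and an ordinary matrix is identified with a constant pair. Put
\[
\|X\|_r=(\E\Tr|X|^r)^{\frac1r},\qquad \|X\|_\infty=\max_j\|X_j\|_\infty.
\]
Thus $\|X\|_r$ is the usual $r$-norm of the block diagonal matrix $\lambda^{1/r}X_1\oplus(1-\lambda)^{1/r}X_2$. Hence Proposition \ref{prop:holder} holds for random matrices, as do $\|X^*\|_r=\|X\|_r$ and $|\E\Tr X|\le\|X\|_1$.

\begin{lem}\label{lem:key}
Let $A$ be a positive definite random matrix with mean $A_0$, and let $\rho$ be an invertible density matrix. Then $F(z)=A^{\frac z2}A_0^{-\frac z2}\rho^{\frac z2}$ satisfies
\begin{equation}\label{eq:reflect}
F(-\bar z)^*F(z)=I,\qquad \E\bigl[F(2-\bar z)^*F(z)\bigr]=\rho\qquad(z\in\mathbb C),
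\end{equation}
and
\begin{equation}\label{eq:bound}
\|F(\theta)\|_{2/\theta}\le1\qquad(0\le\theta\le1).
\end{equation}
\end{lem}

\begin{proof}
To get \eqref{eq:reflect}, take $w=-z$ and $w=2-z$ in
\[
F(\bar w)^*F(z)=\rho^{\frac w2}A_0^{-\frac w2}A^{\frac{w+z}2}A_0^{-\frac z2}\rho^{\frac z2}.
\]
In particular, $F(z)$ is unitary when $\Re z=0$, and $\|F(z)\|_2=1$ when $\Re z=1$. This covers $\theta=0$ in \eqref{eq:bound}.

For $0<\theta\le1$, write the polar decomposition as $F(\theta)=V\sigma^{\theta/2}$, where the random matrices $V$ and $\sigma$ are unitary and positive definite, respectively. We have to show that $N:=\E\Tr\sigma$ is at most $1$. The function
\[
g(z)=\E\Tr\bigl[\sigma^{1-\frac z2}V^*F(z)\bigr]
\]
is a finite linear combination of exponentials $e^{cz}$ with $c$ real, so it is entire and bounded on the strip. Moreover $g(\theta)=N$, and
\begin{align*}
|g(z)|&\le\|\sigma\|_1\|F(z)\|_\infty=N&&\text{if }\Re z=0,\\
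|g(z)|&\le\|\sigma^{\frac12}\|_2\|F(z)\|_2=N^{\frac12}&&\text{if }\Re z=1.
\end{align*}
Proposition \ref{prop:three} gives $N\le N^{1-\theta}N^{\theta/2}$, that is, $N\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A=(A_1,A_2)$ and $B=(B_1,B_2)$ be positive definite, with means $A_0$ and $B_0$. For $U$ unitary and $c>0$, replacing each $A_j$ by $U^*A_jU$ and $K$ by $cU^*K$ multiplies $A_j^{p/2}KB_j^{q/2}$ on the left by $cU^*$, for $j=0,1,2$. This multiplies the three values $\Psi_{p,q,s}(A_j,B_j)$ by the same constant $c^{2s}$. By the polar decomposition we may therefore assume that
\begin{equation}\label{eq:normal}
A_0^{\frac p2}KB_0^{\frac q2}=\rho^{\frac1{2s}}
\end{equation}
for an invertible density matrix $\rho$. With $X=A^{\frac p2}KB^{\frac q2}$ we then have
\[
\Psi_{p,q,s}(A_0,B_0)=1,\qquad \E\,\Psi_{p,q,s}(A,B)=\|X\|_{2s}^{2s}.
\]
So we must prove $\|X\|_{2s}\le1$ in case (1), and $\|X\|_{2s}\ge1$ in cases (2) and (3).

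Lemma \ref{lem:key} applies to both $F(z)=A^{\frac z2}A_0^{-\frac z2}\rho^{\frac z2}$ and $G(z)=B^{\frac z2}B_0^{-\frac z2}\rho^{\frac z2}$. Solving \eqref{eq:normal} for $K$, we find
\begin{equation}\label{eq:factor}
X=F(p)\,\rho^{\frac\gamma2}\,G(q)^*,\qquad\text{where }\gamma=\frac1s-p-q.
\end{equation}
Note also that $\|\rho^{t/2}\|_{2/t}=1$ for all $t\ge0$. In each case we now apply H\"older's inequality, followed by \eqref{eq:bound}.

\smallskip
(1) Here $p,q\in[0,1]$ and $\gamma\ge0$. Since $\frac p2+\frac\gamma2+\frac q2=\frac1{2s}$,
\[
\|X\|_{2s}\le\|F(p)\|_{2/p}\,\|\rho^{\frac\gamma2}\|_{2/\gamma}\,\|G(q)\|_{2/q}\le1.
\]

\smallskip
(2) Here $-p,-q\in[0,1]$ and $\gamma>0$. The first identity in \eqref{eq:reflect} turns \eqref{eq:factor} into $\rho^{\gamma/2}=F(-p)^*XG(-q)$. Since $\frac{|p|}2+\frac1{2s}+\frac{|q|}2=\frac\gamma2$,
\[
1=\|\rho^{\frac\gamma2}\|_{2/\gamma}\le\|F(-p)\|_{2/|p|}\,\|X\|_{2s}\,\|G(-q)\|_{2/|q|}\le\|X\|_{2s}.
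\]

\smallskip
(3) Here $2-p,-q\in[0,1]$, and $\gamma\le0$ because $p+q>0$ and $s\ge\frac1{p+q}$. The first identity in \eqref{eq:reflect} turns \eqref{eq:factor} into $F(p)=XG(-q)\rho^{|\gamma|/2}$. Insert this into the second identity and take the trace. Since $\frac{2-p}2+\frac1{2s}+\frac{|q|}2+\frac{|\gamma|}2=1$,
\begin{align*}
1=\Tr\rho&=\E\Tr\bigl[F(2-p)^*\,X\,G(-q)\,\rho^{\frac{|\gamma|}2}\bigr]\\
&\le\|F(2-p)\|_{2/(2-p)}\,\|X\|_{2s}\,\|G(-q)\|_{2/|q|}\,\|\rho^{\frac{|\gamma|}2}\|_{2/|\gamma|}\le\|X\|_{2s}.\qedhere
\end{align*}
\end{proof}

\begin{rem}
The proof shows the role of each hypothesis. The conditions on $p$ and $q$ put the arguments of $F$ and $G$ in $[0,1]$, and the conditions on $s$ make the remaining power of $\rho$ nonnegative. Since $s>0$, the theorem extends to singular $K$ by continuity, which is the form in which the conjectures of \cite{AD15,CFL18} were posed.
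\end{rem}

\begin{rem}
Complex analysis enters only in \eqref{eq:bound}. A reader who prefers to start from Lieb's theorem, the joint concavity of $(A,\sigma)\mapsto\Tr L^*A^\theta L\sigma^{1-\theta}$ for $0\le\theta\le1$, can use instead the known deduction of Epstein's theorem from it \cite{CL08,Zhang20}. With $L=A_0^{-\theta/2}\rho^{\theta/2}$ and $\sigma,N$ as in the proof of Lemma \ref{lem:key}, it reads
\[
N=\E\Tr L^*A^\theta L\sigma^{1-\theta}\le\Tr\rho^\theta(\E\sigma)^{1-\theta}\le N^{1-\theta}.
\]
Ando's theorem is not needed on this route either.
\end{rem}

\end{document}
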